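\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{propo}[theorem]{Proposition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Og}{\Omega}
\newcommand{\eg}{\varepsilon}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\mo}{\operatorname{mo}}
\newcommand{\av}[2]{[\![#1]\!]_{#2}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\mB}{\mathbf{B}}

\begin{document}

\begin{center}
{\LARGE\em An Elementary Proof of the Existence of Strong Solutions to Strongly Coupled Elliptic Systems}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We give an elementary proof of Le's existence theorem for strongly coupled elliptic systems whose solutions are a priori VMO. The key estimate follows from a short induction on scales, and the spectral gap condition is not needed when the diffusion is linear in the gradient. For diffusions nonlinear in the gradient and $n\ge3$ we obtain a H\"older continuous $W^{2,2}$ solution. An example shows that in this case the continuity of the gradient, asserted in the original statement, can fail.
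\end{abstract}

\section{Introduction}

This paper is concerned with the solvability of the strongly coupled system
\begin{equation}\label{sys}
\left\{\begin{array}{l}-\Div(A(u,Du))=\hat f(u,Du)\mbox{ in }\Og,\\
\mbox{homogeneous Dirichlet or Neumann conditions on }\partial\Og.\end{array}\right.
\end{equation}
The domain $\Og\subset\RR^n$, $n\ge2$, is bounded and smooth, $u$ takes values in $\RR^m$, and $A(u,Du)$ is an $m\times n$ matrix. The Neumann condition is the natural one, $A(u,Du)\nu=0$. It reads $\partial u/\partial\nu=0$ when $A(u,\zeta)=A(u)\zeta$ for an $m\times m$ matrix $A(u)$. The subscripts $u,\zeta$ denote partial derivatives.

The structure conditions are those of Le \cite{Le}.
\begin{description}
\item[A)] $A$ is $C^1$ and $A(u,0)=0$. For some $C^1$ function $\lambda(u)\ge\lambda_0>0$ and constants $C_*,C$,
$$\lambda(u)|\xi|^2\le\ip{A_\zeta(u,\zeta)\xi,\xi},\qquad |A_\zeta(u,\zeta)|\le C_*\lambda(u),\qquad |A_u(u,\zeta)|\le C|\lambda_u(u)||\zeta|.$$
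\item[SG)] (Spectral gap) If $n>4$ then $C_*<(n-2)/(n-4)$.
\end{description}
A {\em solution} of a problem like \eqref{sys} will mean a weak solution in $W^{1,2}(\Og)\cap C(\bar\Og)$. It is {\em strong} if it lies in $W^{2,p}(\Og)$ for all $p<\infty$, so that its gradient is H\"older continuous.

The main theorem of \cite{Le} (Theorem 3.2 there) joins \eqref{sys} to a linear system by a family of systems. It asserts that \eqref{sys} has a strong solution if the solutions of the family are bounded in $W^{1,2}(\Og)$ and uniformly VMO. No $L^\infty$ bound is assumed, and $\lambda$ may be unbounded. The proof differentiates the system and controls the resulting term $|Du|^{2q+2}$ by the Gagliardo--Nirenberg inequality with BMO norms of \cite{LeGN}. It then iterates, first over radii and then over exponents. The sequel \cite{Le2} extends this method to degenerate and singular systems, which we do not consider.

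We work instead with the modulus of continuity $\omega$ of a solution. Put $\Lambda=\sup|\lambda_u|/\lambda$. If $\Lambda\omega(R)$ is small, then the system divided by a constant has almost constant coefficients on balls of radius $R$, and the classical perturbation argument gives $\omega(\theta R)\le\frac14\omega(R)$ for a fixed $\theta$. On the other hand, every continuous function satisfies
$$\omega(R)\le2\omega(\theta R)+C\cdot(\mbox{mean oscillation}).$$
Together these two inequalities carry the smallness of $\Lambda\omega$ from the scale $\theta R$ {\em up} to the scale $R$. Smallness holds at very small scales by continuity, and therefore at a scale independent of the solution. This is the whole a priori estimate, Proposition \ref{main}. It uses no harmonic analysis.

In Section \ref{ext} a degree argument gives Theorem \ref{thm}. If $A$ is linear in $\zeta$, as in all the examples of \cite{Le}, or if $n=2$, we obtain the full conclusion of Le's theorem, and without SG). In the remaining case we obtain a solution in $W^{2,2}(\Og)\cap C^\alpha(\bar\Og)$ which satisfies the system almost everywhere. This is less regularity than \cite{Le} states, but {\em in that generality the original statement is false}: Section \ref{exam} gives a system with $n=3$ which satisfies all the hypotheses and has no $C^1$ solution.

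The tools surrounding the induction are known. Section \ref{local} is Campanato's freezing method \cite{C1,C2,Giusti}, written out in order to cover both boundary conditions and SG). The power test function used there, and the role of SG), come from \cite{Le}. The fixed point map is modelled on that of \cite{Le2}, and inequality \eqref{trace} goes back to \cite{LU}. Starting from a scale at which an already regular solution is under control is a familiar device for harmonic maps \cite{Schoen}. For related gradient estimates for weights with small logarithmic BMO norm, which we do not use, see \cite{BDGP}.

\section{A-priori estimates and H\"older continuity}\label{est}

We call a $C^1$ map $a:\RR^{mn}\to\RR^{mn}$ {\em admissible} if
$$a(0)=0,\qquad |\xi|^2\le\ip{a'(\zeta)\xi,\xi},\qquad |a'(\zeta)\xi|\le C_*|\xi|,$$
and either $a$ is linear or SG) holds. In this section $U$ is a solution of
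\begin{equation}\label{gen}
-\Div(\hat A(U,DU))=\hat F(U,DU)
\end{equation}
with either boundary condition, and the $C^1$ data satisfy the following.
\begin{description}
\item[H)] There are a $C^1$ function $\ell(u)>0$ and constants $\Lambda\ge0$, $C_1\ge1$ such that $\hat A(u,\cdot)/\ell(u)$ is admissible for each $u$, and
$$|\ell_u|\le\Lambda\ell,\qquad|\hat A_u(u,\zeta)|\le C_1\Lambda\ell(u)|\zeta|,\qquad|\hat F_\zeta(u,\zeta)|+|\hat F_u(u,0)|\le C_1\ell(u).$$
\end{description}
We write $h_E$ for the mean of $h$ over $E$, $\av{h}{E}=((|h|^2)_E)^{1/2}$, and $\Og_R=\Og_R(x_0)=\Og\cap B_R(x_0)$. Mean oscillations are needed only on balls inside $\Og$:
$$\mo(U,r)=\sup_{B=B_r(x)\subset\Og}\frac1{|B|}\int_B|U-U_B|\,dx.$$

\begin{propo}\label{main}
Assume H). There are $\alpha,\mu>0$, depending only on $n,m,C_*,C_1,\Og$, with the following property. If a solution $U$ of \eqref{gen} satisfies $\Lambda\mo(U,r)\le\mu$ for all $r\le R_1$, then
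$$\|U\|_{C^\alpha(\bar\Og)}\le C\|U\|_{L^1(\Og)},$$
where $C$ depends only on the same quantities and on $R_1$.
\end{propo}

\subsection{Local estimates for systems with almost constant coefficients}\label{local}

Whenever a system is posed on the intersection of a domain with a ball, it is meant weakly in $W^{1,2}$. The Dirichlet or natural boundary condition is then imposed on the part of the boundary of the domain inside the ball, if there is any.

Let $H=\{x_n>0\}$ and $H_r=H\cap B_r(y)$, where $y\in\bar H$ is arbitrary. These sets are convex and contain half balls, so the Sobolev and Poincar\'e inequalities hold on them uniformly. In particular, subtracting the mean over $H_r$, we have
\begin{equation}\label{P}
\av{h}{H_{\theta r}}\le\av{h}{H_r}+C\theta^{-n/2}r\av{Dh}{H_r},\qquad0<\theta<1.
\end{equation}

\begin{lemma}\label{frozen}
There are $p>n$ and $C$, depending only on $n,m,C_*$, such that if $a$ is admissible and $\Div a(Dv)=0$ in $H_R$, then $\av{Dv}{H_r}\le C(R/r)^{n/p}\av{Dv}{H_R}$ for $r\le R$.
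\end{lemma}

\begin{proof}
Scale to $R=1$. If $a$ is linear, any $p$ will do, by the classical constant coefficient estimate $\sup_{H_{1/2}}|Dv|\le C\av{Dv}{H_1}$. (Caccioppoli's inequality bounds the tangential derivatives of all orders, and the system then bounds the normal ones.)

Otherwise SG) holds, so we can fix $s_0>\max\{n-4,0\}$ with $s_0(C_*-1)<2$. By difference quotients, each $w=D_jv$, $j<n$, is a $W^{1,2}$ solution of $\Div(a'(Dv)Dw)=0$ in $H_r$ for $r<1$. Solving the system for $D_{nn}v$ gives $|D^2v|\le C\sum_{j<n}|DD_jv|$.

Let $0\le s\le s_0$ and $\rho=\min\{|w|,N\}$. Then $D(\rho^sw)=\rho^s(I+sP)Dw$, where $P$ is the orthogonal projection onto $\RR w$ if $0<|w|<N$, and $P=0$ otherwise. Since $I+sP=(1+\frac s2)I+\frac s2(2P-I)$ and $2P-I$ is an isometry,
$$\ip{a'(Dv)Dw,D(\rho^sw)}\ge\left(1-\tfrac{s_0}2(C_*-1)\right)\rho^s|Dw|^2.$$
Testing with $\eta^2\rho^sw$, where $\eta$ is a cutoff function, we get
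\begin{equation}\label{cacc}
\int\eta^2\rho^s|Dw|^2\le C\int|D\eta|^2|w|^{s+2}.
\end{equation}
Apply Sobolev's inequality to $\eta\rho^{s/2}w$ and let $N\to\infty$. Thus the $L^{s+2}$ norm of $w$ controls its $L^{\kappa(s+2)}$ norm on a smaller set, where $\kappa=n/(n-2)$ ($\kappa=2$ if $n=2$). Finitely many steps give $\|w\|_{L^p(H_{1/2})}\le C\av{Dv}{H_1}$ with $p=\kappa(s_0+2)>n$. Now \eqref{cacc} with $s=0$ and H\"older's inequality yield
$$r\av{D^2v}{H_r}\le C\sum_{j<n}\av{D_jv}{H_{2r}}\le Cr^{-n/p}\av{Dv}{H_1},\qquad r\le\tfrac14.$$
Insert this in \eqref{P} with $h=Dv$, $\theta=\frac12$, and sum over dyadic radii.
\end{proof}

\begin{lemma}\label{loc}
There are $\alpha,\delta\in(0,\frac12)$ depending only on $n,m,C_*$, and for each $L$ there are $R_0\in(0,1)$ and $C$ depending also on $L,\Og$, such that the following holds. Let $x_0\in\bar\Og$, $R\le R_0$, let $a$ be admissible, and suppose that in $\Og_R$
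$$-\Div(a(Du)+G)=g,\qquad|G|\le\delta|Du|,\qquad|g-c|\le L(|Du|+|u|)+k$$
for some constants $c\in\RR^m$ and $k\ge0$. Then, whatever the size of $c$,
$$R^\alpha[u]_{C^\alpha(\Og_{R/16})}\le C\left(\av{u}{\Og_R}+R^2k\right).$$
\end{lemma}

\begin{proof}
Let $\eta$ be a cutoff function for $B_{R/2}\subset B_R$, and put $Y=\av{\eta Du}{\Og_R}$ and $J=R^{-1}\av{u}{\Og_R}+Rk$. Testing with a bump function on a ball of radius $R/8$ inside $\Og_{R/2}$ gives $R|c|\le C(Y+J)$. Testing with $\eta^2u$ gives $Y^2\le C(Y+J+R|c|)J$. Hence
\begin{equation}\label{start}
\av{Du}{\Og_{R/2}}+R|c|\le CJ.
\end{equation}

If $B_R$ meets $\partial\Og$, choose axes in which $\Og$ is locally $\{x_n>\gamma(x')\}$ with $|D\gamma|\le CR$, and flatten by $x\mapsto(x',x_n-\gamma(x'))$. Otherwise translate $B_R$ into $H$. The change of variables has Jacobian $1$ and differential $I+O(R)$. So, for small $R_0$, the system keeps its form, with the same $a$ and with
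$$|G|\le2\delta|Du|,\qquad|g|\le C(|Du|+|u|+J/R).$$

Center the sets $H_r$ at any point of the image of $\Og_{R/16}$. For $r\le R/3$ they lie in the image of $\Og_{R/2}$. Put $\phi(r)=\av{Du}{H_r}+\av{u}{H_r}$. As $a$ is strongly monotone, there is a solution $v$ of $\Div a(Dv)=0$ in $H_r$ which equals $u$ on the curved part of $\partial H_r$. Testing both systems with $u-v$ and using Poincar\'e's inequality, we get
$$\av{Du-Dv}{H_r}\le\av{G}{H_r}+Cr\av{g}{H_r}\le(2\delta+Cr)\phi(r)+CJ.$$
Lemma \ref{frozen} for $v$ and \eqref{P} for $u$ then give, with $C_0=C_0(n,m,C_*)$,
$$\phi(\theta r)\le\left[C_0\theta^{-n/p}+\theta^{-n/2}(C_0\delta+Cr)\right]\phi(r)+C\theta^{-n/2}J.$$
Let $\alpha=\frac12(1-n/p)$. Choose $\theta$, then $\delta$, then $R_0$ so that the bracket is at most $\frac12\theta^{\alpha-1}$. The function $\psi(r)=r^{1-\alpha}\phi(r)$ then satisfies $\psi(\theta r)\le\frac12\psi(r)+CR^{1-\alpha}J$, and $\psi(R/3)\le CR^{1-\alpha}J$ by \eqref{start}. Hence $\psi(r)\le CR^{1-\alpha}J$ for all $r\le R/3$. Morrey's Dirichlet growth theorem gives $[u]_{C^\alpha(\Og_{R/16})}\le CR^{1-\alpha}J$, which is the claim.
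\end{proof}

\subsection{The proof of Proposition \ref{main}}

Let $\omega(r)=\max\{|U(x)-U(y)|:x,y\in\bar\Og,\ |x-y|\le r\}$. Take $\alpha,\delta,R_0$ from Lemma \ref{loc} with $L=3C_1$, and put $\eg=\delta/(3C_1)$.

\medskip\noindent{\em Step 1. If $R\le R_0$ and $\Lambda\omega(R)\le\eg$, then}
\begin{equation}\label{decay}
\omega(r)\le C_2(r/R)^\alpha\omega(R),\qquad r\le R.
\end{equation}
Fix $x_0\in\bar\Og$. Let $u_*=0$ if we are in the Dirichlet case and $B_{R/2}(x_0)$ meets $\partial\Og$, and let $u_*=U(x_0)$ otherwise. On $\Og_{R/2}(x_0)$ the function $u=U-u_*$ satisfies the boundary condition and $|u|\le\omega(R)$. Since $\log\ell$ is $\Lambda$-Lipschitz, $\ell\le3\ell(u_*)$ within distance $\omega(R)$ of $u_*$. Divide \eqref{gen} by $\ell(u_*)$ and set
$$a=\frac{\hat A(u_*,\cdot)}{\ell(u_*)},\quad G=\frac{\hat A(U,DU)-\hat A(u_*,DU)}{\ell(u_*)},\quad g=\frac{\hat F(U,DU)}{\ell(u_*)},\quad c=\frac{\hat F(u_*,0)}{\ell(u_*)}.$$
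By H), $|G|\le3C_1\Lambda\omega(R)|Du|\le\delta|Du|$ and $|g-c|\le3C_1(|Du|+|u|)$. Lemma \ref{loc} with $k=0$ gives \eqref{decay} for $r<R/32$. For larger $r$ it is trivial.

We now fix $\theta\in(0,1)$ with $C_2\theta^\alpha\le\frac14$.

\medskip\noindent{\em Step 2. There are $R_\theta,C_\theta$, depending only on $\theta$ and $\Og$, such that}
\begin{equation}\label{chain}
\omega(R)\le2\omega(\theta R)+C_\theta\mo(U,\theta R/4),\qquad R\le R_\theta.
\end{equation}
Let $x,y\in\bar\Og$, $|x-y|\le R$ and $\rho=\theta R/4$. Let $d$ be the signed distance to $\partial\Og$, positive in $\Og$. Shift the segment $[x,y]$ by $e=3\rho Dd(x)$ if $d(x)\le2R$, and by $e=0$ otherwise. On the shifted segment we have $d\ge3\rho-CR^2$ in the first case, by Taylor's formula, and $d\ge R$ in the second. So $d\ge\rho$ there if $R_\theta$ is small.

Take equally spaced points $z_0=x+e,\dots,z_N=y+e$ with $N=\lceil8/\theta\rceil$, and let $B^i=B_{\rho/2}(z_i)$. Both $B^i$ and $B^{i+1}$ lie in $B_\rho(z_i)\subset\Og$, so $|U_{B^i}-U_{B^{i+1}}|\le2^{n+1}\mo(U,\rho)$. Also $|U(x)-U_{B^0}|$ and $|U(y)-U_{B^N}|$ are at most $\omega(\theta R)$. Adding up gives \eqref{chain}.

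\medskip\noindent{\em Step 3. Induction on scales.} Let $\mu=\eg/(8C_\theta)$ and $R\le R_2:=\min\{R_0,R_\theta,R_1\}$. Suppose that $\Lambda\omega(\theta R)\le\eg/4$. Then $\Lambda\omega(R)\le\eg$ by \eqref{chain}, so $\omega(\theta R)\le\frac14\omega(R)$ by Step 1. Returning to \eqref{chain}, we obtain
\begin{equation}\label{key}
\omega(R)\le2C_\theta\mo(U,\theta R/4),\qquad\mbox{and hence}\qquad\Lambda\omega(R)\le\eg/4.
\end{equation}
Since $U$ is continuous on $\bar\Og$, we have $\Lambda\omega(\theta^jR_2)\le\eg/4$ for some $j\ge1$. After $j$ steps, \eqref{key} holds for $R=R_2$. In particular $\omega(R_2)\le C\|U\|_{L^1(\Og)}$. Now \eqref{decay} with $R=R_2$ and the bound $|U(x)|\le|U_{\Og_{R_2}(x)}|+\omega(R_2)$ finish the proof. \qed

\section{Existence of Strong Solutions}\label{ext}

As in \cite{Le}, we consider for $\sigma\in[0,1]$ the systems
\begin{equation}\label{fam}
-\Div(\hat A_\sigma(U,DU))=\hat F_\sigma(U,DU):=\hat f_\sigma(U,DU)+(\sigma-1)U
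\end{equation}
with the boundary condition of \eqref{sys}. Here $\hat A_\sigma(u,\zeta)=\sigma^{-1}A(\sigma u,\sigma\zeta)$ for $\sigma>0$ and $\hat A_0(u,\zeta)=A_\zeta(0,0)\zeta$. The reaction terms satisfy the following conditions.
\begin{description}
\item[f.0)] $\hat f_\sigma(u,\zeta)$ is continuous in $(\sigma,u,\zeta)$ and $C^1$ in $(u,\zeta)$.
\item[f.1)] $\hat f_0=0$ and $\hat f_1=\hat f$.
\item[f.2)] For some $C$, all $\sigma$ and all $U\in W^{2,2}(\Og)$ we have a.e., with $W=\sigma U$,
$$|D\hat f_\sigma(U,DU)|\le C\left[\lambda(W)|D^2U|+|\lambda_u(W)||DW||DU|+\lambda(W)|DU|\right].$$
\end{description}

\subsection{The existence theorem}

\begin{theorem}\label{thm}
Assume A), f.0)--f.2) and $\Lambda:=\sup|\lambda_u|/\lambda<\infty$. Suppose that, uniformly in $\sigma$ and in the solutions $U$ of \eqref{fam},
\begin{description}
\item[U)] $\|U\|_{W^{1,2}(\Og)}\le C$;
\item[M)] for each $\mu_0>0$ there is $R>0$ with $\Lambda^2\sup_{x_0\in\bar\Og}\|U\|^2_{BMO(\Og_R(x_0))}\le\mu_0$.
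\end{description}
Then the following hold.
\begin{description}
\item[a)] If $A$ is linear in $\zeta$, or if $n=2$, then \eqref{sys} has a strong solution. In this case it suffices to know U) and M) for strong solutions.
\item[b)] For any $A$ and $n$ satisfying SG), \eqref{sys} has a solution in $W^{2,2}(\Og)\cap C^\alpha(\bar\Og)$ for some $\alpha>0$.
\end{description}
\end{theorem}

\begin{proof}
We construct a solution in $C^\alpha(\bar\Og)$ in three steps. All the remaining assertions then follow from the qualitative Lemma \ref{reg} below.

{\em i) The a priori bound.} We check H), uniformly in $\sigma$, with $\ell(u)=\lambda(\sigma u)$. The derivatives of $\hat A_\sigma$ in $\zeta$ and $u$ are $A_\zeta(\sigma u,\sigma\zeta)$ and $A_u(\sigma u,\sigma\zeta)$, so the conditions on $\hat A_\sigma$ follow from A). Next, evaluate f.2) at $x_0\in\Og$ for
$$U(x)=u+\zeta(x-x_0)+t(x-x_0)_i^2\,e_j.$$
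Letting $t\to\infty$ gives $|\partial_\zeta\hat f_\sigma(u,\zeta)|\le C\ell(u)$. Taking $t=0$, dividing by $|\zeta|$ and letting $\zeta\to0$ along rays gives $|\partial_u\hat f_\sigma(u,0)|\le C\ell(u)$. As $\ell\ge\lambda_0$, the same bounds hold for $\hat F_\sigma$.

By U), M) with $\mu_0=\mu^2$, and Proposition \ref{main}, the solutions of \eqref{fam} are bounded in $C^\alpha(\bar\Og)$. So they all lie in an open ball $\mB$ centered at $0$ in $\mX=C^{\alpha/2}(\bar\Og)$.

{\em ii) A compact homotopy.} For $w\in\bar\mB$ let $u=T(\sigma,w)$ be the weak solution of
$$-\Div(\hat A_\sigma(w,Du))+Ku=\hat F_\sigma(w,Du)+Kw$$
with our boundary condition. For a large constant $K$ this problem is Lipschitz and strongly monotone on $W^{1,2}_0(\Og)$, respectively $W^{1,2}(\Og)$, uniformly in $(\sigma,w)$. Hence $u$ exists, is unique, and is bounded in $W^{1,2}(\Og)$. By strong monotonicity and dominated convergence, it depends continuously on $(\sigma,w)$ in that norm.

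Freeze the coefficients at $w(x_0)$, that is, divide by $\ell(w(x_0))$ and take $a=\hat A_\sigma(w(x_0),\cdot)/\ell(w(x_0))$. On $\Og_R(x_0)$ the system takes the form in Lemma \ref{loc}, with $|G|\le CR^{\alpha/2}|Du|$ and $|g|\le C(|Du|+|u|+1)$. For a fixed small $R$, that lemma bounds $u$ in $C^\alpha(\bar\Og)$. Therefore $T:[0,1]\times\bar\mB\to\mX$ is compact and continuous.

{\em iii) The index.} The fixed points of $T(\sigma,\cdot)$ are solutions of \eqref{fam}, so none lies on $\partial\mB$. The map $T(0,\cdot)$ is linear, hence odd, and so its Leray--Schauder index on $\mB$ is nonzero by Borsuk's theorem. By homotopy invariance $T(1,\cdot)$ has a fixed point, which solves \eqref{sys}.
\end{proof}

It remains to record the regularity of a single continuous solution. No uniformity is involved and the argument is standard. We use the following linear theory, in a ball or a half ball with either boundary condition; ``locally'' includes the flat boundary.
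\begin{description}
\item[L)] Let $w\in W^{1,2}$ solve $-\Div(B(x)Dw+E)=g$, where $B$ is bounded and uniformly positive definite. Let $E\in L^q$ and $g\in L^s$, with $2\le s\le q<\infty$ and $1/s-1/q\le1/n$. Then $Dw\in L^q$ locally, provided that $B$ is continuous (see \cite{DK}) or that $q$ is close enough to $2$ (Meyers' estimate, see \cite{Meyers} and \cite[Chapter 6]{Giusti}).
\end{description}

\begin{lemma}\label{reg}
Assume A) and f.0)--f.2). Every solution $U$ of \eqref{fam} lies in $W^{2,2}(\Og)$. It is strong if $A$ is linear in $\zeta$ or if $n=2$.
\end{lemma}

\begin{proof}
After flattening, the bounded function $U$ solves $-\Div b(x,U,DU)=g$ in a ball or half ball. Here $b$ is $C^1$, $b(x,u,0)=0$, $b_\zeta$ is bounded and uniformly positive definite, $|b_x|+|b_u|\le C|\zeta|$, and $|g|\le C(1+|DU|)$. Shrink the ball so that $|U-u_*|\le\eg$, where $u_*$ is the value at the center. Testing with $\varphi^2(U-u_*)$ gives
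\begin{equation}\label{trace}
\int\varphi^2|DU|^2\le C\eg^2\int|D\varphi|^2+C\int\varphi^2
\end{equation}
for all bounded $\varphi\in W^{1,2}$ vanishing near the curved boundary.

Let $w=\Delta_hU$ be a difference quotient in a tangential direction $e_j$ (any direction in a ball), and let $\eta$ be a cutoff function. We have $\Delta_h[b(x,U,DU)]=BDw+E$, where $B$ is an average of $b_\zeta$ and $|E|\le C(1+|w|)|DU|$. Testing with $\Delta_{-h}(\eta^2w)$ gives
$$\int\eta^2|Dw|^2\le C\int\eta^2|w|^2|DU|^2+C',$$
with $C$ independent of $\eg,h$ and $C'$ independent of $h$. For small $\eg$, \eqref{trace} with $\varphi=\eta|w|$ absorbs the integral on the right. So $DD_jU$, $|D_jU||DU|$ and $D_j[b(x,U,DU)]$ are locally in $L^2$. In particular $U\in W^{2,2}_{loc}(\Og)$.

In a half ball let $z$ be the last column of $b(x,U,DU)$. The system gives $D_nz\in L^2$, so $z\in W^{1,2}$ locally. Then \eqref{trace} with $\varphi=\eta\min\{|z|,N\}$, $N\to\infty$, gives $|z||DU|\in L^2$ locally. By ellipticity, and by solving the system for $D_{nn}U$,
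\begin{equation}\label{normal}
|DU|\le C\Big(|z|+\sum_{j<n}|D_jU|\Big),\qquad|D^2U|\le C\Big(1+|DU|^2+\sum_{j<n}|DD_jU|\Big).
\end{equation}
The first inequality gives $DU\in L^4$ locally, and the second then gives $U\in W^{2,2}(\Og)$.

If $A$ is linear in $\zeta$, then $b_\zeta=b_\zeta(x,U)$ is continuous, and repeated use of L) with $w=U$ gives $DU\in L^q$ for all $q<\infty$. If $n=2$ the same follows from Sobolev's inequality. In both cases the tangential derivatives $w=D_jU$ solve $\Div(b_\zeta Dw+E)=0$, where $|E|\le C(1+|DU|^2)$ lies in every $L^q$. If $n=2$, Meyers' estimate and \eqref{normal} give $U\in W^{2,q}$ for some $q>2$, so $DU$ is continuous. Thus $b_\zeta(x,U,DU)$ is continuous in both cases, and L) and \eqref{normal} give $U\in W^{2,q}(\Og)$ for all $q<\infty$.
\end{proof}

\subsection{An example}\label{exam}

We show that the solution in part b) need not be strong, contrary to \cite[Theorem 3.2]{Le}. The step of the original proof which fails for general $A$ is the passage from H\"older continuity of $U$ to that of $DU$.

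\v{S}ver\'ak and Yan \cite{SY} (see also the introduction of \cite{MS}) constructed a smooth, uniformly convex function $\Phi$ on $5\times3$ matrices, with bounded second derivatives, such that
$$v_*(x)=\frac{x\otimes x}{|x|}-\frac{|x|}3I$$
is a weak solution of $\Div(\Phi'(Dv_*))=0$ in the unit ball $\Og\subset\RR^3$. Here $\RR^5$ is identified with the symmetric traceless matrices. The map $v_*$ is not differentiable at $0$.

Normalize $\Phi''\ge I$ and put $a=\Phi'-\Phi'(0)$. Take $\chi\in C_c^\infty(\Og)$ equal to $1$ near $0$. Then $h=-\Div a(D(\chi v_*))$ is smooth and has compact support in $\Og\setminus\{0\}$. For $u=(v,z)\in\RR^5\times\RR$ consider the Dirichlet problem
\begin{equation}\label{ex}
-\Div a(Dv)=h(-Dz),\qquad-\Delta z=3.
\end{equation}
This is of the form \eqref{sys}. Condition A) holds with $\lambda\equiv1$, and SG) is void. The reaction $\hat f$ is a bounded, smooth, Lipschitz function of $Du$ alone, so $\hat f_\sigma=\sigma\hat f$ satisfies f.0)--f.2). Testing \eqref{fam} with $U$ gives U). Condition M) holds since $\Lambda=0$. It would hold without the factor $\Lambda^2$ too, because Lemma \ref{loc} with $G=0$ bounds all weak solutions of \eqref{fam} in $C^\alpha(\bar\Og)$.

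However, any weak solution of \eqref{ex} has $z=(1-|x|^2)/2$, so that $h(-Dz)=h(x)$. By monotonicity $v=\chi v_*$, which is not $C^1$. Hence \eqref{ex} has no strong solution.

\begin{thebibliography}{99}

\bibitem{BDGP} A. Kh. Balci, L. Diening, R. Giova and A. Passarelli di Napoli, Elliptic equations with degenerate weights, arXiv:2003.10380.

\bibitem{C1} S. Campanato, Equazioni ellittiche del secondo ordine e spazi $\mathcal L^{2,\lambda}$, {\em Ann. Mat. Pura Appl.} 69 (1965), 321--381.

\bibitem{C2} S. Campanato, Elliptic systems with non-linearity $q$ greater or equal to two. Regularity of the solution of the Dirichlet problem, {\em Ann. Mat. Pura Appl.} 147 (1987), 117--150.

\bibitem{DK} H. Dong and D. Kim, $L_p$ solvability of divergence type parabolic and elliptic systems with partially BMO coefficients, {\em Calc. Var. Partial Differential Equations} 40 (2011), 357--389.

\bibitem{Giusti} E. Giusti, {\em Direct Methods in the Calculus of Variations}, World Scientific, 2003.

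\bibitem{LU} O. A. Ladyzhenskaya and N. N. Ural'tseva, {\em Linear and Quasilinear Elliptic Equations}, Academic Press, 1968.

\bibitem{Le} D. Le, Existence of strong and nontrivial solutions to strongly coupled elliptic systems, arXiv:1603.05481.

\bibitem{LeGN} D. Le, Weighted Gagliardo--Nirenberg inequalities involving BMO norms and solvability of strongly coupled parabolic systems, {\em Adv. Nonlinear Stud.} 16 (2016), 125--146.

\bibitem{Le2} D. Le, Existence of strong solutions to degenerate or singular strongly coupled elliptic systems, arXiv:1705.05490.

\bibitem{Meyers} N. G. Meyers, An $L^p$-estimate for the gradient of solutions of second order elliptic divergence equations, {\em Ann. Scuola Norm. Sup. Pisa} 17 (1963), 189--206.

\bibitem{MS} C. Mooney and O. Savin, Some singular minimizers in low dimensions in the calculus of variations, {\em Arch. Ration. Mech. Anal.} 221 (2016), 1--22.

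\bibitem{Schoen} R. Schoen, Analytic aspects of the harmonic map problem, in {\em Seminar on Nonlinear Partial Differential Equations}, MSRI Publ. 2, Springer, 1984, 321--358.

\bibitem{SY} V. \v{S}ver\'ak and X. Yan, A singular minimizer of a smooth strongly convex functional in three dimensions, {\em Calc. Var. Partial Differential Equations} 10 (2000), 213--221.

\end{thebibliography}

\end{document}
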